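\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{abstract}
We give a short proof of Haworth's theorem that the finite dimensional
nest algebras with $r$ non-zero nest projections form a stable family.
The approximate containment is first corrected by a homomorphism which
need not respect adjoints, and a single Cholesky factorisation then makes
this homomorphism star extendible. The proof works in any ambient
$C^{*}$-algebra and gives a linear estimate. We also give a short proof
of Haworth's local characterisation of regular limits of digraph algebras.
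\end{abstract}

\title{Triangular factorisation and the stability of nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Glimm~\cite{glimm}, Dixmier~\cite{dixmier} and
Bratteli~\cite{bratteli}, a separable $C^{*}$-algebra is AF as soon as its
finite subsets can be approximated from finite dimensional
$C^{*}$-subalgebras. The reason is that an approximate containment of such
subalgebras can be perturbed to an exact one. Heffernan~\cite{hef} obtained
a local characterisation of this kind for limits of $2\times2$ block upper
triangular algebras. Haworth~\cite{haw} passed to $r\times r$ blocks, for
any fixed $r$, by proving that the family $\N_r$ of these algebras is
stable. Power~\cite{scp} used Haworth's theorem in his work on the
classification and perturbation of limit algebras, and observed that there
are families of finite dimensional operator algebras which are not stable.

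The proof in~\cite{haw}, which is the only earlier one we know of, keeps
control of adjoints at every stage. It shows that the self-adjoint parts
are approximately contained in one another and applies the
$C^{*}$-algebra theory to them. It then repairs the remaining generators one
by one, through a sequence of lemmas on approximate, approximately
orthogonal and approximately triangular partial isometries. In section 2
we avoid all of this by ignoring adjoints until the end. Matrix units
which are only required to multiply correctly are easy to find, and no
structure of the containing algebra is needed to find them. They become
self-adjoint after conjugation by any $R$ for which $R^{*}R$ is a certain
explicit positive element $T$. If we take $R$ to be the Cholesky factor of
$T$, then the conjugation preserves the containing nest algebra, and the
proof is finished.

The ingredients are classical. Riesz idempotents and the generation of
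matrix units along a path are standard tools, the latter being used
in~\cite{haw} too. The element $T$ is a form of the usual unitarisation
trick; see Wright~\cite{wright} for the orthogonalisation of matrix units.
Similarities between close non-selfadjoint algebras were constructed by
Lance~\cite{lance} and Pitts~\cite{pitts}, and the use of triangular
factorisation to pass from similarity to unitary equivalence is familiar
from Larson~\cite{larson}; see also~\cite{dj}. What is offered here is
their combination into a proof of stability. No result from these papers
is assumed.

Haworth also characterised the regular limits of arbitrary digraph
algebras, by a separate argument resting on Arveson's distance formula.
In section 3, which is not needed for the stability theorem, we recover
this result by inspecting matrix entries.

Throughout, an embedding is \emph{star extendible} if it extends to an
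injective $*$-homomorphism of the generated $C^{*}$-algebra, which we denote
by the same letter. Embeddings need not be unital. We write
$\A\subseteq_{\delta}\D$ if each element of the unit ball of $\A$ is within
$\delta$ of $\D$. The algebra to be perturbed will be a copy of a subalgebra
of $M_d$, and $x\approx y$ will mean that $\|x-y\|\leq K\delta$ for a
constant $K$ depending only on $d$. Likewise, ``$\delta$ is small'' means
that $\delta$ lies below a positive threshold depending only on $d$. The
relation $\approx$ respects sums, adjoints, and products of elements whose
norms are bounded in terms of $d$. The number of such operations performed
will always be bounded in terms of $d$.

\section{Stability for nest algebras}

Let $\N_r$ denote the family of block upper triangular matrix algebras with
$r$ diagonal blocks, of arbitrary sizes. Following~\cite{haw}, a family
$\mathcal F$ is \emph{stable} if for each $\A_1\in\mathcal F$ and
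$\epsilon>0$ there is a $\delta>0$ with the following property. For every
$\A_2\in\mathcal F$ and all star extendible embeddings
$\phi_i:\A_i\to M_n$ with $\phi_1(\A_1)\subseteq_\delta\phi_2(\A_2)$, there
is a star extendible embedding $\psi:\A_1\to\phi_2(\A_2)$ with
$\|\psi-\phi_1\|<\epsilon$. We prove \cite[Theorem 2.1]{haw} in the
following more precise form.

\begin{thm}\label{main}
$\N_r$ is stable. In fact, for each $d$ there is a constant $K_d$ with the
following property. Let $\A_1\subseteq M_d$ be a nest algebra, let
$\A_2\in\N_r$, and let $\phi_1,\phi_2$ be star extendible embeddings of
$\A_1,\A_2$ in a $C^{*}$-algebra $\E$. If
$\phi_1(\A_1)\subseteq_\delta\phi_2(\A_2)$ and $K_d\,r\delta<1$, then there
is a star extendible embedding $\psi:\A_1\to\phi_2(\A_2)$ with
$\|\psi-\phi_1\|\leq K_d\,r\delta$, the norm being taken on all of $M_d$.
\end{thm}

We may assume that $\E$ is unital. Put $\A=\phi_1(\A_1)$ and let $e_{ij}$,
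$1\leq i,j\leq d$, be the images of the standard matrix units. Thus $\A$ is
spanned by the $e_{ij}$ with $i\leq j$, together with those for which $i$
and $j$ belong to the same diagonal block. Our first lemma concerns only
the multiplication of matrix units.

\begin{lma}\label{units}
Let $\D$ be any finite dimensional subalgebra of $\E$ with
$\A\subseteq_\delta\D$, and let $\B=C^{*}(\D)$. If $\delta$ is small, there
are elements $f_{ij}\approx e_{ij}$ of $\B$ such that
\begin{equation}\label{rel}
f_{ij}f_{jl}=f_{il},\qquad f_{ij}f_{kl}=0\quad(j\neq k),
\end{equation}
and such that $f_{ij}\in\D$ whenever $e_{ij}\in\A$.
\end{lma}

\begin{proof}
Let $h=\sum_{k=1}^{d}k\,e_{kk}\in\A$ and choose $x\in\D$ with $x\approx h$.
If $z\in\mathbb C$ is at distance at least $\frac13$ from the integers, then
$\|(z-h)^{-1}\|\leq3$. So $z-x$ is invertible and
$(z-x)^{-1}\approx(z-h)^{-1}$, uniformly in such $z$. The Riesz idempotents
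\[
p_k=\frac{1}{2\pi\mathrm{i}}\int_{|z-k|=1/3}(z-x)^{-1}\,dz
\qquad(1\leq k\leq d)
\]
therefore satisfy $p_k\approx e_{kk}$, and $p_kp_l=0$ for $k\neq l$. Since
$x$ is algebraic and the contours do not surround $0$, each $p_k$ is a
polynomial in $x$ without constant term. Hence $p_k\in\D$.

For $k<d$, approximate $e_{k,k+1}$ from $\D$ and multiply on the two sides
by $p_k$ and $p_{k+1}$. This gives $a_k\in p_k\D p_{k+1}$ with
$a_k\approx e_{k,k+1}$. Since $\B$ contains $\D^{*}$, we obtain in the same
way $c_k\in p_{k+1}\B p_k$ with $c_k\approx e_{k+1,k}$, and we take
$c_k\in\D$ if $e_{k+1,k}\in\A$. Now $a_kc_k\approx p_k$, so $a_kc_k$ is
inverted in $p_k\B p_k$ by a Neumann series, and we set
\[
b_k=c_k(a_kc_k)^{-1}\in p_{k+1}\B p_k .
\]
Then $b_k\approx e_{k+1,k}$, and $b_k\in\D$ if $e_{k+1,k}\in\A$. We have
$a_kb_k=p_k$. It follows that $p_{k+1}-b_ka_k$ is an idempotent, and as its
norm is less than $1$, we also have $b_ka_k=p_{k+1}$. Define $f_{ii}=p_i$
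and, for $i<j$,
\[
f_{ij}=a_ia_{i+1}\cdots a_{j-1},\qquad f_{ji}=b_{j-1}\cdots b_{i+1}b_i .
\]
Then $f_{ij}\approx e_{ij}$ and $f_{ij}\in p_i\B p_j$ for all $i,j$, and
\eqref{rel} follows by cancelling adjacent factors $a_k$ and $b_k$. Clearly
$f_{ij}\in\D$ for $i\leq j$. If $i<j$ and $e_{ji}\in\A$, then $i,\dots,j$ lie
in one diagonal block. So $b_i,\dots,b_{j-1}$ belong to $\D$, and so does
$f_{ji}$.
\end{proof}

The second lemma is the block Cholesky factorisation, with an estimate
which does not involve the sizes of the blocks.

\begin{lma}\label{chol}
Let $E_1,\dots,E_r$ be orthogonal projections with sum $I$ in a
$C^{*}$-algebra with unit $I$. If $T=T^{*}$ and
$\|T-I\|\leq t\leq\frac12$, then $T=R^{*}R$, where $E_iRE_j=0$ for $i>j$
and $\|R-I\|\leq3rt$.
\end{lma}

\begin{proof}
For $r=1$ take $R=T^{1/2}$. For $r>1$ write
$T=\left[\begin{smallmatrix}a&b\\ b^{*}&c\end{smallmatrix}\right]$ relative
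to $E_1$ and $I-E_1$, and let $s=c-b^{*}a^{-1}b$. Then $s\leq c\leq1+t$.
Also $s=W^{*}TW$ for
$W=\left[\begin{smallmatrix}-a^{-1}b\\ 1\end{smallmatrix}\right]$, so that
$s\geq(1-t)W^{*}W\geq1-t$. By induction $s=R_0^{*}R_0$, with $R_0$ block
upper triangular and $\|R_0-1\|\leq3(r-1)t$. Put
\[
R=\begin{bmatrix}a^{1/2}&a^{-1/2}b\\ 0&R_0\end{bmatrix}.
\]
Then $R^{*}R=T$ and $\|R-I\|\leq t+\sqrt2\,t+3(r-1)t\leq3rt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\D=\phi_2(\A_2)$. This is the block upper triangular part of
$\B=C^{*}(\D)$ relative to $r$ orthogonal projections whose sum is the unit
$I$ of $\B$. Take the $f_{ij}$ from Lemma~\ref{units}, let
$f=\sum_kf_{kk}$, and define
\[
T=(I-f)^{*}(I-f)+\sum_{k=1}^{d}f_{1k}^{*}f_{1k}\in\B .
\]
Both $f$ and the last sum are $\approx$ the projection $\sum_ke_{kk}$, so
expanding the first term gives $T\approx I$. By Lemma~\ref{chol},
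$T=R^{*}R$ with $R\in\D$ and $\|R-I\|\leq Kr\delta$, where $K$ depends only
on $d$. Taking $K_d$ large, we may suppose that $Kr\delta\leq\frac12$. Then
$R$ has an inverse in $\D$, with $\|R^{-1}-I\|\leq2Kr\delta$.

The elements $g_{ij}=Rf_{ij}R^{-1}$ satisfy \eqref{rel}, and $g_{ij}\in\D$
whenever $e_{ij}\in\A$. By \eqref{rel} we have $Tf_{ij}=f_{1i}^{*}f_{1j}$,
and therefore
\[
g_{ij}=(R^{-1})^{*}\,Tf_{ij}\,R^{-1}=(f_{1i}R^{-1})^{*}(f_{1j}R^{-1}).
\]
Hence $g_{ij}^{*}=g_{ji}$. So the $g_{ij}$ are the images of the standard
matrix units under a $*$-homomorphism $\psi:M_d\to\B$, and
$\psi(\A_1)\subseteq\D$. The estimates for $R$ and $R^{-1}$, together with
$f_{ij}\approx e_{ij}$, give $\|\psi-\phi_1\|\leq K_d\,r\delta<1$ for a
suitable $K_d$. As $\phi_1$ is isometric, $\psi$ is injective.
\end{proof}

The local characterisation now follows by the usual limiting argument,
which we record because it is used again in the next section.

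\begin{cor}\label{local}
For a separable closed subalgebra $\A$ of a $C^{*}$-algebra, the following
are equivalent.
\begin{enumerate}
\item $\A$ is the closed union of a chain of star extendible copies of
algebras in $\N_r$.
\item For each $\epsilon>0$, each finite subset of $\A$ lies within
$\epsilon$ of a star extendible copy in $\A$ of an algebra in $\N_r$.
\end{enumerate}
\end{cor}

\begin{proof}
Only the implication from (2) to (1) needs proof. Let $(x_k)$ be dense in
$\A$. We choose copies $\A_k\subseteq\A$, lying within $2^{-k}$ of each of
$x_1,\dots,x_k$, and star extendible embeddings $\pi_k:\A_k\to\A_{k+1}$ with
$\|\pi_k-\mathrm{id}\|\leq2^{-k}$ on $C^{*}(\A_k)$. Given $\A_k$, we obtain
$\A_{k+1}$ by applying (2) to $x_1,\dots,x_{k+1}$ and a sufficiently fine
finite net in the unit ball of $\A_k$. Theorem~\ref{main} then supplies
$\pi_k$.

The $\pi_k$ are isometric, so $\rho_k=\lim_m\pi_m\circ\cdots\circ\pi_k$
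exists in norm and is a star extendible embedding of $\A_k$ in $\A$. It
satisfies $\rho_k=\rho_{k+1}\circ\pi_k$ and
$\|\rho_k-\mathrm{id}\|\leq2^{1-k}$. Thus the algebras $\rho_k(\A_k)$
increase, and their union is dense in $\A$.
\end{proof}

\section{Characterisation of regular limit algebras}

Let $\A$ now be a separable operator algebra containing a masa $\C$ of
$C^{*}(\A)$. A partial isometry $v\in C^{*}(\A)$ is \emph{normalising} if
$v\C v^{*}$ and $v^{*}\C v$ are contained in $\C$. A \emph{digraph algebra}
is a subalgebra of some $M_d$ containing the diagonal masa. Its normalising
partial isometries are its \emph{monomials}, by which we mean the sums of
unimodular multiples of matrix units having at most one term in each row
and column. An embedding is \emph{regular} if it takes normalising partial
isometries to normalising partial isometries.

By a \emph{regular digraph subalgebra} of $\A$ we mean the image of a
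regular star extendible embedding of a digraph algebra, equipped with the
image masa and matrix units. The pair $(\A,\C)$ is a \emph{regular limit} if
there is a chain of star extendible copies $(\A_k,\C_k)$ of digraph
algebras, with regular inclusions, whose closed unions are $\A$ and $\C$.
We begin with a standard fact.

\begin{lma}\label{proj}
The initial and final projections of a normalising partial isometry belong
to $\C$. Consequently, products of normalising partial isometries are
normalising partial isometries.
\end{lma}

\begin{proof}
If $q$ is either projection, then $q\C q\subseteq\C$. For $c=c^{*}\in\C$ let
$y=qc(1-q)$. Then $yy^{*}=qc^{2}q-(qcq)^{2}\in\C$, so
$yy^{*}y=yy^{*}c(1-q)=cyy^{*}(1-q)=0$, and $y=0$. Thus $q$ commutes with
$\C$, and $q\in\C$ by maximality. Finally, a product $vw$ of partial
isometries is a partial isometry when $v^{*}v$ commutes with $ww^{*}$.
\end{proof}

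In particular, all the matrix units of the $C^{*}$-algebra generated by a
regular digraph subalgebra are normalising, and the diagonal ones lie in
$\C$. The next lemma takes the place of the theory of approximate
normalisers in~\cite{haw}.

\begin{lma}\label{round}
Let $\D$ be a regular digraph subalgebra and let $v$ be a normalising
partial isometry. Suppose that $\eta=\|v-w\|<\frac12$ for some
$w\in C^{*}(\D)$. Then there is a monomial $\hat v\in C^{*}(\D)$, with the
same initial and final projections as $v$, such that
$\|v-\hat v\|\leq2\eta$.
\end{lma}

\begin{proof}
Let $g_{kl}$ be the matrix units of $C^{*}(\D)$ and let $g=\sum_kg_{kk}$. By
Lemma~\ref{proj}, $v(1-g)$ and $(1-g)v$ are partial isometries. Their norms
are at most $\eta$, so they vanish. Thus $v$ is the sum of the partial
isometries $v_{kl}=g_{kk}vg_{ll}$.

Suppose that $v_{kl}\neq0$. Then $g_{kk}wg_{ll}$ has norm within $\eta$ of
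$1$, and is a scalar multiple of a matrix unit $g_{kl}$. Hence
$\|v_{kl}-\lambda_{kl}g_{kl}\|\leq2\eta<1$ for some unimodular
$\lambda_{kl}$. On the range of $g_{ll}-v_{kl}^{*}v_{kl}$ the operator
$v_{kl}$ vanishes while $g_{kl}$ is isometric, so
$v_{kl}^{*}v_{kl}=g_{ll}$. Similarly $v_{kl}v_{kl}^{*}=g_{kk}$. Since
$\|v\|\leq1$, it follows that each row and column contains at most one
non-zero $v_{kl}$. We may therefore take
$\hat v=\sum_{v_{kl}\neq0}\lambda_{kl}g_{kl}$.
\end{proof}

The remaining two steps follow the plan of \cite[Lemmas 3.7 and 3.9]{haw}.

\begin{prop}\label{regstab}
Let $(\A_1,\C_1)$ and $(\A_2,\C_2)$ be regular digraph subalgebras with
$\dim\C_1=d$ and $\A_1\subseteq_\delta\A_2$. If $\delta$ is small, there is a
regular star extendible embedding $\pi:\A_1\to\A_2$ which fixes $\C_1$
pointwise and satisfies $\pi\approx\mathrm{id}$ on $C^{*}(\A_1)$.
\end{prop}

\begin{proof}
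Each matrix unit $e_{ij}$ of $C^{*}(\A_1)$ is a product of at most $d$
matrix units of $\A_1$ and their adjoints, and so is $\approx$ an element of
$C^{*}(\A_2)$. Lemma~\ref{round} gives a monomial $\hat e_{ij}\approx e_{ij}$
in $C^{*}(\A_2)$ with the same initial and final projections. In each simple
summand of $C^{*}(\A_1)$ fix an index $s$, and put
$\pi(e_{ij})=\hat e_{si}^{\,*}\hat e_{sj}$. This defines an injective
$*$-homomorphism $\pi\approx\mathrm{id}$ which fixes each $e_{ii}$ and takes
monomials to monomials. If $e_{ij}\in\A_1$, then
$\mathrm{dist}(\pi(e_{ij}),\A_2)<1$. A monomial with a term outside $\A_2$
is at distance at least $1$ from $\A_2$, so $\pi(e_{ij})\in\A_2$.
\end{proof}

We can now deduce \cite[Theorem 3.11]{haw}.

\begin{thm}
$(\A,\C)$ is a regular limit if and only if, for each $\epsilon>0$, each
finite subset of $\A$ lies within $\epsilon$ of a regular digraph
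subalgebra.
\end{thm}

\begin{proof}
In a regular limit, a monomial of $\A_k$ normalises every later $\C_m$, and
hence normalises $\C$. This proves necessity.

Conversely, repeat the proof of Corollary~\ref{local} with
Proposition~\ref{regstab} in place of Theorem~\ref{main}. The maps $\pi_k$
are regular and fix $\C_k\subseteq\C$. We thus obtain a chain
$(\rho_k(\A_k),\C_k)$ with regular inclusions and with union dense in $\A$.
It remains to approximate a given $c\in\C$ from some $\C_k$. Choose $k$ and
$x\in\rho_k(\A_k)$ with $\|c-x\|<\epsilon$. Let $e_{ii}$ be the minimal
projections of $\C_k$ and let $e$ be their sum. The contraction
$P(y)=\sum_ie_{ii}ye_{ii}$ satisfies $P(x)\in\C_k$ and $P(c)=ec$, and so
\[
\|c-P(x)\|\leq\|(1-e)(c-x)\|+\|P(c-x)\|<2\epsilon .\qedhere
\]
\end{proof}

\end{document}
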